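\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Nb}{\overline{\mathcal N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Lam\'e densities of states modulo $p$]{Lam\'e densities of states modulo $p$ and hyperbolically ordinary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The determinant of the $p$-curvature of a Lam\'e operator is described in terms of the elliptic Faulhaber polynomials. It follows that all elliptic curves with one marked point and all projective lines with four marked points are hyperbolically ordinary in every odd characteristic. This answers a question of Mochizuki for the one-dimensional moduli spaces. For every other genus and number of points the possible exceptions are shown to have codimension at least two.
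\end{abstract}

\maketitle

\section{Introduction}

In 1964 Serre and Tate showed that an ordinary elliptic curve in characteristic $p$ has a distinguished lifting to characteristic zero. The curves left out by their theory had been known since the work of Hasse and Deuring. Let $k$ be an algebraically closed field of odd characteristic
$$p=2n+1,$$
and let $\Gamma$ be the elliptic curve
$$y^2=c(x)=4x^3-g_1x^2-g_2x-g_3$$
with origin $O$ at infinity. Define $A,B\in k$ by
\begin{equation}\label{AB}
c(x)^n=\dots+Ax^{p-1}+Bx^{p-2}+\dots .
\end{equation}
Then $A$ is the {\it Hasse invariant}, and the exceptional, or {\it supersingular}, curves are those with $A=0$. They exist for every $p$.

In 1996 Mochizuki \cite{M1} built an analogue of the Serre--Tate theory for the curves of type $(g,r)$, that is of genus $g$ with $r$ marked points, where $2g-2+r>0$. It is now known as $p$-adic Teichm\"uller theory. Each such curve carries $p^{3g-3+r}$ {\it nilpotent indigenous bundles}, counted with multiplicities (the definitions are recalled in section 2). Those of multiplicity one are called {\it ordinary}, and each of them determines a canonical lifting of the curve to the Witt vectors. A curve having at least one of them is called {\it hyperbolically ordinary}. Among the basic open questions of the theory listed in \cite[Introduction, \S2.1]{M2} is the following.

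\medskip

{\it Is every pointed stable curve hyperbolically ordinary?}

\medskip

Mochizuki proved that a generic curve is \cite[Ch.~II, Corollary 3.8]{M1}. To the best of our knowledge, apart from the trivial type $(0,3)$, a positive answer for {\bf all} curves of a given type has been available only for small primes. It is known for the type $(1,1)$ with $p\le 7$ and for the type $(0,4)$ with $p=3$ (see \cite{M2,H2}). For $p=3$ Hoshi also treated the smooth curves of genus 2 and the hyperelliptic curves of genus at most 5 \cite{H1,H3}. Here we answer the question for both types with one modulus, $(1,1)$ and $(0,4)$, and all odd $p$.

The method comes from the work of Grosset and Veselov \cite{GV} on the Lam\'e operator $-d^2/dz^2+2\lambda\wp(z)$, where $(\wp')^2=c(\wp)$. In order to treat all values of $\lambda$ at once, they substituted its potential into the conserved densities
$$T_1=u,\quad T_2=u^2,\quad T_3=(u')^2+2u^3,\ \dots$$
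of the Korteweg--de Vries (KdV) equation. The periods
$$\mathcal F_j=\oint T_j[2\lambda\wp]\,dz$$
are their {\it elliptic Faulhaber polynomials}. They depend polynomially on $\lambda,g_1,g_2,g_3$ and linearly on $2\omega=\oint dz$ and $2\xi=-\oint\wp\,dz$. They give the high-energy expansion of the density of states $\rho(E)$:
\begin{equation}\label{dos}
4\pi\omega\sqrt E\,\rho(E)\sim 2\omega+\sum_{j\ge1}\frac{2j-1}{2^{2j-1}}\frac{\mathcal F_j}{E^j},\qquad \mathcal F_1=-4\xi\lambda .
\end{equation}

The indigenous bundles on $(\Gamma,O)$ are the Lam\'e equations
\begin{equation}\label{lame}
-\psi''+2\lambda\wp\,\psi=E\psi,\qquad \lambda=\frac{n(n+1)}2=-\frac18,\quad E\in k.
\end{equation}
Our first result says that the nilpotent ones are governed by the series (\ref{dos}), cut off at $j=n$, with the two periods replaced by $A$ and $-B$.

\begin{theorem}\label{T1}
The scheme of nilpotent indigenous bundles on $(\Gamma,O)$ is given by an equation $R(E)=0$, where $R(E)-E^p$ is a polynomial of degree at most $n+1$ and
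\begin{equation}\label{main}
\frac{dR}{dE}=A^2-(-1)^nE^n\Big(A+\sum_{j=1}^{n}\frac{2j-1}{2^{2j-1}}\frac{\mathcal F_j}{E^j}\Big).
\end{equation}
Here $\mathcal F_1,\dots,\mathcal F_n$, whose coefficients are $p$-integral, are evaluated at $\lambda=-1/8$, $2\omega=A$, $2\xi=-B$.
\end{theorem}

For $p=3,5,7$ (with $g_1=0$ in the last two cases) the polynomial $R$ is
$$E^3+g_1E^2+(g_1^2-g_2)E+g_1g_2+g_3,$$
$$E^5+g_2E^3+2g_3E^2+3g_2^2E+4g_2g_3,$$
$$E^7+2g_3E^4+3g_2^2E^3+4g_2g_3E^2+3(g_2^3+g_3^2)E.$$
The derivative (\ref{main}) has degree less than $p/2$, and the first two terms of (\ref{dos}) show that it is never the zero polynomial. Thus the roots of $R$ cannot all be multiple, which leads to our main result.

\begin{theorem}\label{T2}
In every odd characteristic, all pointed stable curves of types $(1,1)$ and $(0,4)$ are hyperbolically ordinary. A supersingular elliptic curve with one marked point has at least three nilpotent ordinary indigenous bundles.
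\end{theorem}

In particular, a supersingular curve acquires canonical liftings in the sense of \cite[Ch.~III]{M1} as soon as a point is marked on it.

For $3g-3+r\ge2$ we do not settle the question, but we improve on Mochizuki's generic result as follows.

\begin{theorem}\label{T3}
For every type $(g,r)$ and every odd $p$, the curves which are not hyperbolically ordinary form a closed subset of codimension at least two in the moduli stack $\Mb_{g,r}$. In particular, there are at most finitely many of them of types $(0,5)$ and $(1,2)$.
\end{theorem}

We also deduce that smooth hyperbolically ordinary curves exist with any genus $g\ge2$ and any $p$-rank, and that in every odd characteristic an ordinary bundle can cease to be ordinary on an \'etale covering.

The degree $p$ equation for the accessory parameter $E$ goes back to Dwork \cite{Dw} and was studied by Beukers \cite{Be} and Bouw \cite{Bo}. The nearest relative of Theorem \ref{T1} known to us is due to Kontsevich and Odesskii \cite{KO}. They identified the $p$-determinant of a Heun operator with a truncation of the squared Floquet exponent, expanded in the distance between two colliding singular points. In (\ref{main}) the curve is fixed and arbitrary, and the expansion is in the energy.

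The paper ends with some questions which remain open.

\section{Indigenous bundles as Schr\"odinger operators}\label{S2}

We recall what we need from \cite[Chapters I and II]{M1}, written in the language of second order operators.

Let $(X,D)$ be a pointed stable curve of type $(g,r)$ over $k$ with dualising sheaf $K_X$. Let $\tau$ be the dual of $K_X(D)$, the sheaf of logarithmic vector fields. An {\it indigenous bundle} is a projective line bundle with a logarithmic connection, which for each local generator $\partial$ of $\tau$ has the normal form
\begin{equation}\label{nabla}
\nabla=\partial-M,\qquad M=\begin{pmatrix}0&1\\ u&0\end{pmatrix}.
\end{equation}
The {\it potential} $u$ is a regular function vanishing at the marked points. When $\partial$ is replaced by $f\partial$, the potential is replaced by
\begin{equation}\label{law}
f^2u-\tfrac12ff''+\tfrac14(f')^2,
\end{equation}
where the prime denotes $\partial$. To give an indigenous bundle is the same as to give such a system of potentials. The rule (\ref{law}) also defines a rational potential with respect to any rational vector field which generates $\tau$ generically. The indigenous bundles form an affine space over the space of quadratic differentials
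$$Q(X,D)=H^0(X,K_X^2(D)),\qquad \dim Q(X,D)=3g-3+r.$$

Let $dz$ denote the 1-form dual to $\partial$; no function $z$ is meant. If $\partial^p=A\partial$, then the {\it $p$-curvature} $\nabla^p-A\nabla$ is a matrix, and we put
$$V[u]=-\det(\nabla^p-A\nabla).$$
The following facts are proved in \cite[Ch.~II, \S\S2--3]{M1}.

\begin{itemize}
\item[(i)] The expression $V[u]\,(dz)^{2p}$ does not depend on $\partial$ and is the $p$-th power of an element of $Q(X,D)$. Thus $V$ is a morphism between two affine spaces of dimension $3g-3+r$.
\item[(ii)] The schemes $V^{-1}(0)$ of {\it nilpotent} indigenous bundles are the fibres of a finite flat morphism $\Nb_{g,r}\to\Mb_{g,r}$ of degree $p^{3g-3+r}$.
\item[(iii)] A nilpotent indigenous bundle is {\it ordinary} if and only if this morphism is \'etale at it. Equivalently, the differential of $V$ at this bundle is injective.
\end{itemize}

Consequently the hyperbolically ordinary curves form an open subset of $\Mb_{g,r}$, and the curve of type $(0,3)$ is hyperbolically ordinary.

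Let $\phi:Y\to X$ be a finite map of smooth curves, \'etale outside $D$ and at most tamely ramified over $D$. Mark $Y$ at all the points over $D$. Then local generators of $\tau$ lift to local generators on $Y$, and the potentials $u\circ\phi$ define the {\it pull-back} of an indigenous bundle. Pull-back is an injective affine map, and it commutes with $V$.

\section{The KdV densities modulo $p$}\label{S3}

Consider the ring of polynomials in $u,u',u'',\dots$, where $u^{(j)}$ has weight $j+2$. The KdV density $T_j$, normalised as in the Introduction, is homogeneous of weight $2j$ and has integer coefficients \cite[Theorem 4]{GV}. Hence so do the variational derivatives
$$G_j=\frac{\delta T_{j+1}}{\delta u}:\qquad G_0=1,\quad G_1=2u,\quad G_2=6u^2-2u'',\ \dots$$
We use two classical identities (see \cite{GD}):
\begin{equation}\label{lenard}
G_{j+1}'=-G_j'''+4uG_j'+2u'G_j\qquad (j\ge0),
\end{equation}
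\begin{equation}\label{GT}
G_j=2(2j-1)T_j+S_j'\qquad (j\ge1),
\end{equation}
where $S_j$ has weight $2j-1$ and rational coefficients.

\begin{lemma}\label{inj}
Let $P$ be a differential polynomial over $\mathbb F_p$, homogeneous of weight $w$ with $0<w<2p$. If $P'=0$, then $P=0$.
\end{lemma}

Indeed, suppose that $P\ne0$ and let $u^{(m)}$ be the highest derivative occurring in it. The coefficient of $u^{(m+1)}$ in $P'$ is the partial derivative of $P$ with respect to $u^{(m)}$. If it vanishes, then $P$ has degree at least $p$ in $u^{(m)}$, so $w\ge2p$.

It follows that $S_j$ is $p$-integral for $j\le n$. Otherwise its multiple by a suitable positive power of $p$ would reduce to a non-zero polynomial with zero derivative. Thus (\ref{GT}) can be reduced modulo $p$ for these $j$.

Now let $\nabla$ be the operator (\ref{nabla}) over the ring $\mathbb F_p[u,u',\dots]$. By the Leibniz rule $\nabla^p(fv)=(\partial^pf)v+f\nabla^pv$, so the operator $\partial^p-\nabla^p$ is multiplication by a matrix. This matrix is traceless, because $\nabla$ induces the operator $\partial$ on the second exterior power. Write it as
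$$\Psi_0=\partial^p-\nabla^p=\begin{pmatrix}\alpha&\Phi_0\\ \beta&-\alpha\end{pmatrix}.$$
Since $\nabla$ commutes with $\nabla^p$, we have $\Psi_0'-[M,\Psi_0]=\partial^p(M)$. Entry by entry this reads
\begin{equation}\label{entries}
\alpha=-\tfrac12\Phi_0',\qquad \beta=u\Phi_0-\tfrac12\Phi_0'',
\end{equation}
\begin{equation}\label{third}
-\tfrac12\Phi_0'''+2u\Phi_0'+u'\Phi_0=u^{(p)}.
\end{equation}
By induction, the two components of $\nabla^j\binom01$ have weights $j-1$ and $j$. Therefore $\Phi_0$ has weight $2n$. For constant $u$ we have $\Psi_0=M^p=u^nM$, so
\begin{equation}\label{top}
\Phi_0[u]=u^n+\text{terms of degree less than $n$ in } u,u',u'',\dots
\end{equation}

\begin{prop}\label{P1}
For a constant indeterminate $E$ we have
$$\Phi_0[u-E]=(-1)^n\sum_{j=0}^n4^{-j}G_j[u]\,E^{n-j}.$$
In particular, $\Phi_0=(-1)^nG_n$.
\end{prop}

{\it Proof.} Write $\Phi_0[u-E]=(-1)^n\sum_{j=0}^n\varphi_jE^{n-j}$. Then $\varphi_j$ has weight $2j$, and $\varphi_0=1$ by (\ref{top}). Replace $u$ by $u-E$ in (\ref{third}). The right-hand side does not involve $E$, so the coefficients of the positive powers of $E$ give
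$$4\varphi_{j+1}'=-\varphi_j'''+4u\varphi_j'+2u'\varphi_j,\qquad 0\le j<n.$$
By (\ref{lenard}), Lemma \ref{inj} and induction, $\varphi_j=4^{-j}G_j$ for all $j\le n$. For the last claim put $E=0$ and note that $4^n=2^{p-1}=1$. \qed

\medskip

For the rest of this section let $u$ lie in a commutative $k$-algebra with a $k$-derivation $\partial$ such that $\partial^p=A\partial$ for a {\it constant} $A\in k$. The part of the integral over a period will be played by the operator
$$\langle f\rangle=Af-\partial^{p-1}f,$$
which satisfies $\langle f'\rangle=\langle f\rangle'=0$.

The matrix $\Psi=A\nabla-\nabla^p=\Psi_0-AM$ is minus the $p$-curvature, and it commutes with $\nabla$. Its upper right entry is
$$\Phi=\Phi_0-A,$$
and (\ref{entries}) gives
\begin{equation}\label{VPhi}
V[u]=\tfrac12\tr\Psi^2=u\Phi^2-\tfrac12\Phi\Phi''+\tfrac14(\Phi')^2.
\end{equation}

\begin{prop}\label{P2}
The derivative of $V$ at $u$ in the direction $v$ is
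\begin{equation}\label{dV}
dV_u(v)=-\langle\Phi[u]\,v\rangle .
\end{equation}
Moreover,
\begin{equation}\label{VT}
V[u]=u^p-\big\langle(-1)^nT_{n+1}[u]-Au\big\rangle .
\end{equation}
\end{prop}

Formula (\ref{dV}) is a coordinate form of Mochizuki's computation of the differential of $V$ in \cite[Ch.~II, \S2]{M1}. Proposition \ref{P1} allows us to integrate it.

\medskip

{\it Proof.} Replace $u$ by $u+\varepsilon v$, where $\varepsilon^2=0$. Then $\nabla$ becomes $\nabla-\varepsilon H$, where the only non-zero entry of $H$ is $H_{21}=v$. Since $\binom{p-1}{i}\equiv(-1)^i \pmod p$, the variation of $\Psi$ is
$$\dot\Psi=\sum_{i=0}^{p-1}\nabla^iH\nabla^{p-1-i}-AH=(\ad\nabla)^{p-1}H-AH.$$
As $[\nabla,\Psi]=0$, we have $\tr(\Psi[\nabla,Y])=\partial\tr(\Psi Y)$ for every matrix $Y$. Hence
$$dV_u(v)=\tr(\Psi\dot\Psi)=(\partial^{p-1}-A)\tr(\Psi H)=-\langle\Phi v\rangle .$$

To prove (\ref{VT}), take a constant indeterminate $s$ and consider the polynomial
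$$W(s)=V[su]+\big\langle(-1)^nT_{n+1}[su]-Asu\big\rangle .$$
Integration by parts shows that the $s$-derivative of $T_{n+1}[su]$ is $G_n[su]\,u$ plus a total derivative. By (\ref{dV}) and Proposition \ref{P1} we get $dW/ds=0$. By (\ref{top}) and (\ref{VPhi}), $V[su]$ is $s^pu^p$ plus terms of lower degree in $s$, and it vanishes at $s=0$. The second summand of $W$ has degree at most $n+1<p$ and also vanishes at $s=0$. Therefore $W(s)=s^pu^p$, and it remains to put $s=1$. \qed

\section{The elliptic Faulhaber polynomials in characteristic $p$}\label{S4}

On the curve $\Gamma$ take the invariant form $dz=dx/y$ and the dual vector field $\partial=y\,d/dx$. We write $\wp$ for the function $x$, so that $(\wp')^2=c(\wp)$. The vector field $\partial^p$ is regular everywhere, so it is a constant multiple of $\partial$. The next lemma, which is classical, shows that this constant $\langle1\rangle$ is the coefficient $A$ in (\ref{AB}), so that our notation is consistent.

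\begin{lemma}\label{periods}
With $A$ and $B$ defined by (\ref{AB}) we have $\langle1\rangle=A$ and $\langle\wp\rangle=B$. These two numbers do not vanish simultaneously.
\end{lemma}

{\it Proof.} The Cartier operator $\mathcal C$ satisfies
$$\big((\mathcal C\theta)(\partial)\big)^p=\theta(\partial^p)-\partial^{p-1}\big(\theta(\partial)\big)$$
for every rational 1-form $\theta$ (see \cite[\S7.1]{Ka}). In other words, $\langle f\rangle=(\mathcal C(f\,dz)/dz)^p$. For $i=0,1$ we have $x^idz=y^{-p}x^ic(x)^ndx$, and $x^ic(x)^n$ has degree $3n+i<2p-1$. Hence $\langle x^i\rangle$ is the coefficient of $x^{p-1}$ in $x^ic(x)^n$. This proves the first claim.

Suppose that $A=B=0$. Then $c^n=h_0+x^ph_1$, where $\deg h_0\le p-3$ and $h_1$ is a non-zero polynomial of degree $3n-p=n-1$. The operator
$$\mathcal Dh=c\,\frac{dh}{dx}-n\,\frac{dc}{dx}\,h$$
annihilates $c^n$ and commutes with multiplication by $x^p$. Thus $\mathcal Dh_0=-x^p\mathcal Dh_1$. The left-hand side has degree less than $p$, so $\mathcal Dh_1=0$, that is $dh_1/h_1=n\,dc/c$. The roots of $c$ are simple. Taking the residue at one of them, we see that its multiplicity in $h_1$ is congruent to $n$ modulo $p$. This contradicts $\deg h_1=n-1$. \qed

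\medskip

The second claim of the lemma is a form of Igusa's theorem \cite{Ig} that the Hasse invariant has simple zeros.

\begin{prop}\label{P3}
For $1\le j\le n$ the polynomial $\mathcal F_j$ has $p$-integral coefficients, and $\langle T_j[2\lambda\wp]\rangle$ is its value at $2\omega=A$, $2\xi=-B$.
\end{prop}

{\it Proof.} We repeat the reduction used in \cite[section 3]{GV} and keep track of the denominators. Since $T_j$ has even weight, the relations $(\wp')^2=c(\wp)$ and $\wp''=6\wp^2-g_1\wp-g_2/2$ turn $T_j[2\lambda\wp]$ into a polynomial in $\wp$. It has degree at most $j$ and coefficients in $\mathbb Z[\frac12][\lambda,g_1,g_2,g_3]$. For $m\ge2$ we have
$$(\wp^{m-2}\wp')'=(4m-2)\wp^m-(m-1)g_1\wp^{m-1}-(m-\tfrac32)g_2\wp^{m-2}-(m-2)g_3\wp^{m-3},$$
and $4m-2$ is prime to $p$ when $m\le n$. Hence over $\mathbb Z_{(p)}[\lambda,g_1,g_2,g_3]$ there is an identity
$$T_j[2\lambda\wp]=a_j+b_j\wp+\text{a total derivative}.$$
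Integrating it over a cycle of a complex curve gives $\mathcal F_j=2\omega a_j-2\xi b_j$. Reducing it modulo $p$ and using Lemma \ref{periods} gives $\langle T_j[2\lambda\wp]\rangle=Aa_j+Bb_j$. \qed

\medskip

{\it Proof of Theorem \ref{T1}.} Let $t$ be a local parameter at $O$ with $t'(O)=1$. Then $\wp=t^{-2}+O(t^{-1})$, and $t\partial$ generates $\tau$ near $O$. By (\ref{law}) with $f=t$, a function $u$ on $\Gamma$ is the potential of an indigenous bundle with respect to $\partial$ exactly when it is regular outside $O$ and $u=-\frac14t^{-2}+O(t^{-1})$. A function on $\Gamma$ with at most one simple pole is constant. So the potentials are
$$u=U-E,\qquad U=-\tfrac14\wp,\quad E\in k,$$
in agreement with (\ref{lame}).

Put $R(E)=-V[U-E]$. Since $Q(\Gamma,O)=k\,(dz)^2$, fact (i) of section \ref{S2} shows that this polynomial in $E$ has constant coefficients. The scheme of nilpotent bundles is then $R(E)=0$. By (\ref{VT}), $R(E)-E^p$ has degree at most $n+1$. Formula (\ref{dV}) with $v=-1$ and Proposition \ref{P1} give
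$$\frac{dR}{dE}=-\langle\Phi_0[U-E]-A\rangle=A^2-(-1)^n\sum_{j=0}^n4^{-j}\langle G_j[U]\rangle E^{n-j}.$$
Here $\langle G_0\rangle=A$. For $1\le j\le n$ we have $\langle G_j[U]\rangle=2(2j-1)\mathcal F_j$ by (\ref{GT}) and Proposition \ref{P3}. This is (\ref{main}). \qed

\medskip

{\bf Remark.} The constant term of $R$ can be found from (\ref{VPhi}). For $g_1=0$ the three examples in the Introduction agree with the reductions modulo $2n+1$ of the monic Lam\'e spectral polynomials for $n=1,2,3$, which can be read off from \cite[Appendix C]{GV}.

\section{Application: the curves with one modulus}\label{S5}

We need two lemmas. The first is the basic count in R\'edei's theory of lacunary polynomials \cite{Re}.

\begin{lemma}\label{redei}
If $R\in k[E]$ has degree $p$ and $dR/dE$ is a non-zero polynomial of degree $m$, then $R$ has at least $p-2m$ simple roots.
\end{lemma}

Indeed, let $\mu_1,\mu_2,\dots$ be the multiplicities of the multiple roots. Then $\sum(\mu_i-1)\le m$, and so $\sum\mu_i\le2\sum(\mu_i-1)\le2m$.

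The second is the gluing principle behind Mochizuki's treatment of degenerate curves in \cite[Ch.~II, \S3]{M1}. We include a proof, since it is immediate from (\ref{dV}).

\begin{lemma}\label{glue}
Let $(X,D)$ be obtained from one or two hyperbolically ordinary pointed stable curves by identifying two marked points. Then $(X,D)$ is hyperbolically ordinary.
\end{lemma}

{\it Proof.} Choose a nilpotent ordinary bundle on each of the given curves. A generator of $\tau$ near the new node restricts to generators on the two branches. The corresponding potentials both vanish at the node, so together they form a regular function on $X$. We obtain an indigenous bundle on $(X,D)$. It is nilpotent, because $V$ vanishes on every component.

Let $\theta\in Q(X,D)$ lie in the kernel of the differential of $V$. On either branch at the new node take a local parameter $t$ and put $\partial=t\,d/dt$, so that $A=1$. Write $\theta=v\,(dt/t)^2$ with $v$ regular. All the functions $\partial^ju$, $j\ge0$, vanish at $t=0$, so $\Phi=-1$ there. Hence the value of $\langle\Phi v\rangle$ at $t=0$ is $-v(0)$, and (\ref{dV}) gives $v(0)=0$. Thus the restriction of $\theta$ to each of the given curves belongs to the space $Q$ of that curve, and it lies in the kernel of the differential of $V$ there. By (iii) it is zero. So $\theta=0$, and the glued bundle is ordinary. \qed

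\medskip

{\it Proof of Theorem \ref{T2}.} The singular curves of both types are glued from curves of type $(0,3)$, so Lemma \ref{glue} applies to them.

Consider a smooth curve $(\Gamma,O)$. By (iii) its nilpotent ordinary bundles correspond to the simple roots of $R$. If $A\ne0$, then the polynomial (\ref{main}) has degree $n$, and Lemma \ref{redei} gives at least $p-2n=1$ simple root. If $A=0$, then $B\neq0$ by Lemma \ref{periods}. Since $\mathcal F_1=2\lambda B=-B/4$, in this case
$$\frac{dR}{dE}=\frac{(-1)^nB}{8}\,E^{n-1}+\text{lower terms}.$$
So there are at least $p-2(n-1)=3$ simple roots.

The smooth curves of type $(0,4)$ reduce to this case by a classical correspondence. We may assume that $D\subset\mathbb P^1$ consists of $\infty$ and the roots of $c(x)$. Mark $\Gamma$ at the set $\Gamma[2]$ of its four 2-torsion points. The differentials in $Q(\Gamma,\Gamma[2])$ invariant under the involution $-1$ are $v\,(dz)^2$, where $v$ is even and has at most simple poles, all in $\Gamma[2]$. An even function has even order at these points, so $v$ is constant. Hence the invariant indigenous bundles on $(\Gamma,\Gamma[2])$ form at most an affine line.

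Now consider the two maps
$$x:(\Gamma,\Gamma[2])\to(\mathbb P^1,D),\qquad [2]:(\Gamma,\Gamma[2])\to(\Gamma,O).$$
Both are of the kind considered at the end of section \ref{S2}. The bundles pulled back by $x$ are clearly invariant. So are those pulled back by $[2]$, because the potentials $U-E$ are even. Each pull-back is an injective affine map defined on a line, so each is an isomorphism onto the line of invariant bundles. Both commute with $V$. Therefore the schemes of nilpotent bundles on $(\mathbb P^1,D)$ and on $(\Gamma,O)$ are isomorphic, and the first has a reduced point since the second does. \qed

\medskip

{\bf Remark.} The part played by the marked point is seen by putting $\lambda=0$. Then (\ref{VPhi}) gives $R=E\,(E^n-(-1)^nA)^2$, which has a simple root if and only if $A\ne0$. This is the condition of Serre and Tate. The supersingular curves are recovered through the first elliptic Faulhaber polynomial.

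\section{Curves of arbitrary type and coverings}\label{S6}

{\it Proof of Theorem \ref{T3}.} Let $Z_{g,r}\subset\Mb_{g,r}$ be the closed set of curves which are not hyperbolically ordinary. We use induction on $d=3g-3+r$. For $d\le1$ this set is empty, by section \ref{S2} and Theorem \ref{T2}. Let $d\ge2$, and suppose that $Z_{g,r}$ contains an irreducible divisor $W$.

The boundary of $\Mb_{g,r}$ is covered by the images of the gluing maps $\kappa:P\to\Mb_{g,r}$. Here $P$ is either $\Mb_{g-1,r+2}$ or a product $\Mb_{g_1,r_1}\times\Mb_{g_2,r_2}$, and $\dim P=d-1$. By Lemma \ref{glue}, $\kappa^{-1}(W)$ lies in
$$Z_{g-1,r+2}\qquad\text{or}\qquad (Z_{g_1,r_1}\times\Mb_{g_2,r_2})\cup(\Mb_{g_1,r_1}\times Z_{g_2,r_2})$$
respectively. By induction it has codimension at least two in $P$. On the other hand, the stack $\Mb_{g,r}$ is smooth, so $W$, and hence $\kappa^{-1}(W)$, is locally given by one equation. It follows that $\kappa^{-1}(W)$ is empty.

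Thus $W$ gives a complete subvariety of dimension $d-1\ge1$ in the coarse moduli space $M_{g,r}$ of smooth curves. For $g\le1$ this is impossible, since $M_{g,r}$ is affine. For $g\ge2$ the image of $W$ in $M_g$ is complete and has dimension at least $d-1-r=3g-4$. But a complete subvariety of $M_g$ has dimension at most $g-2$: this is the theorem of Diaz, proved in all characteristics by Looijenga \cite{Lo}. Since $3g-4>g-2$, we have a contradiction. \qed

\medskip

The supersingular case of Theorem \ref{T2} has two more consequences.

\begin{corollary}
For every odd $p$, every $g\ge2$ and every $0\le f\le g$ there is a smooth hyperbolically ordinary curve of type $(g,0)$ whose Jacobian has $p$-rank $f$.
\end{corollary}

{\it Proof.} Take $f$ ordinary and $g-f$ supersingular elliptic curves. Attach them by their origins to the marked points of a stable curve of type $(0,g)$ glued from curves of type $(0,3)$; for $g=2$ attach them to each other. The resulting stable curve has $p$-rank $f$, and it is hyperbolically ordinary by Theorem \ref{T2} and Lemma \ref{glue}. Hyperbolic ordinariness is an open condition, and the smooth curves are dense among the stable curves of genus $g$ and $p$-rank $f$ (see \cite{FG} and \cite[\S3]{AP}). \qed

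\medskip

Another question in \cite[Introduction, \S2.1]{M2} is whether an ordinary bundle stays ordinary on the finite \'etale coverings of the curve. Hoshi \cite{H1} showed that it need not when $p=3$. Together with Theorem \ref{T2}, the following gives examples for every odd $p$. The argument is modelled on Raynaud's use of theta divisors \cite{Ra}.

\begin{prop}
Let $\Gamma$ be a supersingular elliptic curve over $k=\overline{\mathbb F}_p$. For every nilpotent ordinary indigenous bundle on $(\Gamma,O)$ there is an integer $m$ prime to $p$ such that its pull-back by $[m]:\Gamma\to\Gamma$ is not ordinary.
\end{prop}

{\it Proof.} Let $F:\Gamma\to\Gamma_1$ be the relative Frobenius map, and let $O_1=F(O)$. Since $\Phi_0$ has weight $p-1$, the function $\Phi$ has a pole of order at most $p-1$ at $O$, and no other poles. Let $v$ be a local section of $\mathcal O_\Gamma(O)$. Then $\langle\Phi v\rangle$ has a pole of order at most $2p-1$ at $O$. It is killed by $\partial$, so it is a $p$-th power and the order is in fact at most $p$. We obtain a homomorphism of $\mathcal O_{\Gamma_1}$-modules
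$$F_*\mathcal O_\Gamma(O)\to\mathcal O_{\Gamma_1}(O_1),\qquad v\mapsto\langle\Phi v\rangle .$$
Its source has rank $p$ and Euler characteristic 1, and its image has Euler characteristic at most 1. So its kernel $\mathcal E$ is a non-zero vector bundle of non-negative degree.

There is a line bundle $\mathcal L$ of degree zero with $H^0(\mathcal E\otimes\mathcal L)\ne0$. Indeed, some indecomposable summand of $\mathcal E$ has non-negative degree. If this degree is positive, the claim follows from the Riemann--Roch theorem. If it is zero, it follows from Atiyah's classification \cite[Theorem 5]{At}.

As $\Gamma_1$ is supersingular and $k=\overline{\mathbb F}_p$, the bundle $\mathcal L$ has finite order $m$ prime to $p$. Then $[m]^*\mathcal L\cong\mathcal L^m$ is trivial, so $H^0([m]^*\mathcal E)\ne0$. Since $[m]$ is \'etale, $[m]^*\mathcal E$ is the kernel of the analogous homomorphism for the pulled back indigenous bundle. By (\ref{dV}) its global sections form the kernel of the differential of $V$. Hence that bundle is not ordinary. \qed

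\section{Some open questions}

Mochizuki's question remains open for $d=3g-3+r\ge2$. Formula (\ref{VT}) holds on every curve, and it shows that in affine coordinates the nilpotent bundles are given by a system
$$x_i^p+f_i(x_1,\dots,x_d)=0,\qquad \deg f_i\le\frac{p+1}2,\quad i=1,\dots,d.$$
However, Lemma \ref{redei} has no direct analogue for such systems. For example, when $p=3$ the Jacobian of
$$x^3+x^2=0,\qquad y^3+(x+1)y=0$$
is a non-zero polynomial which vanishes at every solution. So one has to use more about the KdV densities than their degrees. The natural next step is to decide whether the finite sets $Z_{0,5}$ and $Z_{1,2}$ are empty.

It would also be interesting to know the least possible number of nilpotent ordinary bundles on a smooth curve of type $(1,1)$. Our lower bound uses only the first two terms of (\ref{dos}). Does this number grow with $p$, and can the higher elliptic Faulhaber polynomials be used to show it?

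\end{document}
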